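# A short proof of uniform global existence and the Fourier limit for the Navier–Stokes–Cattaneo–Christov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the uniform global well-posedness, relaxation and decay theorems of Crin-Barat, Kawashima and Xu, for their whole range of exponents. Each dyadic block is measured by the $L^p$ norm of its local root mean square. All three theorems then follow from one product lemma and one linear estimate. The printed uniform bound needs two corrections: a term is missing from the data norm, and for $p>2$ the high-frequency $L^2$ norm loses a factor $\varepsilon^{d/p-d/2}$. We prove that both corrections are necessary.

## 1. Results

### 1.1 Setting

Near a constant state, the system of [1] reads

$$
\begin{aligned}
&\partial_ta+\operatorname{div}v=F,\qquad &&\partial_tv-\mathcal Av+\nabla a+\gamma\nabla\theta=G,\\
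&D_t\theta+b\operatorname{div}(q+\gamma v)=H,\qquad &&\varepsilon^2D_tq+\alpha q+\nabla\theta=\varepsilon^2I.
\end{aligned}\tag{1}
$$

Here $D_t=\partial_t+v\cdot\nabla$, $\mathcal A=\mu\Delta+(1-\mu)\nabla\operatorname{div}$, the constants $\alpha,\gamma,\mu$ are positive, and

$$
\begin{aligned}
F&=-\operatorname{div}(av),\qquad I=q\cdot\nabla v-q\operatorname{div}v,\\
G&=-v\cdot\nabla v+h_1a\mathcal Av+h_2a\nabla a+h_3a\nabla\theta+h_4\theta\nabla a,\\
H&=h_5N(\nabla v,\nabla v)+(h_6a+h_7\theta)\operatorname{div}v.
\end{aligned}
$$

The form $N$ is bilinear. The coefficients $b,h_i$ are smooth functions of $a>-1$, with $b(0)=1$. The constants $\beta,\kappa$ of [1] have been removed by rescaling $q$ and $\varepsilon$. The case $\varepsilon=0$ is the Navier–Stokes–Fourier system. We write

$$Z=(\theta,\varepsilon q),\qquad U=(a,v,Z),\qquad Q=\alpha q+\nabla\theta .$$

Throughout, $d\ge3$, $2\le p<d$ and $p\le 2d/(d-2)$. Put

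$$\delta=d/2-d/p,\qquad 1/p^*=1/2-1/p .$$

Then $d/p^*=\delta\in[0,1]$ and $p\le4\le p^*$.

Let $S_j=\chi(2^{-j}D)$, where $\chi$ is smooth, radial, nonincreasing, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Let $f_j=\Delta_jf=(S_{j+1}-S_j)f$. As in [1], fix thresholds $2^{J_0}=K$ and $2^{J_\varepsilon}\approx k_0/\varepsilon$, and set

$$
\|f\|_{B^s_\ell}=\sum_{j\le J_0}2^{j(\frac d2+s)}\|f_j\|_{L^2},\quad
\|f\|_{B^s_m}=\sum_{J_0\le j\le J_\varepsilon}2^{j(\frac dp+s)}\|f_j\|_{L^p},\quad
\|f\|_{B^s_h}=\sum_{j\ge J_\varepsilon-1}2^{j(\frac d2+s)}\|f_j\|_{L^2}.
$$

The norm of $B^s$ is the sum of the first two, with $J_\varepsilon=\infty$. Apart from terms that they dominate by Bernstein's inequality, the norms of [1] are the following, with time ranging over $(0,\infty)$:

$$
\begin{aligned}
X_0={}&\|U_0\|_{B_\ell^{-1}}+\|a_0\|_{B_m^0}+\|(v_0,Z_0)\|_{B_m^{-1}}+\varepsilon\|U_0\|_{B_h^1},\\
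X^\ell={}&\|U\|_{\widetilde L^\infty B_\ell^{-1}}+\|(a,v,\theta)\|_{L^1B_\ell^1}+\|q\|_{L^1B^0_\ell}+\varepsilon^{-1}\|Q\|_{L^1B_\ell^{-1}},\\
X^m={}&\|a\|_{(L^\infty\cap L^1)B_m^0}+\|v\|_{L^\infty B_m^0\cap(L^1\cap L^2)B_m^1}+\|Z\|_{L^\infty B_m^{-1}}\\
&+\|\theta\|_{L^1B_m^1}+\|q\|_{L^1B_m^0\cap L^2B_m^{-1}}+\varepsilon^{-1}\|Q\|_{L^1B_m^{-1}},\\
X^h={}&\varepsilon\|a\|_{(L^\infty\cap L^1)B_h^1}+\varepsilon\|v\|_{L^\infty B_h^1\cap(L^1\cap L^2)B_h^2}+\varepsilon^2\|Z\|_{L^\infty B_h^1}+\|Z\|_{L^1B_h^1}+\|Q\|_{L^1B_h^0}.
\end{aligned}
$$

Let $X^h_p$ be $X^h$ with $2^{jd/p}\|\cdot\|_{L^p}$ in place of $2^{jd/2}\|\cdot\|_{L^2}$. Let $Y_0=X_0+\|v_0\|_{B_m^0}$.

### 1.2 Statements

Fix any $k_0>0$ and any sufficiently large $K$. The constants $c_0,C>0$ below do not depend on $\varepsilon$.

**Theorem 1 (well-posedness).** *Let $0<\varepsilon\le1/K$, $J_0\le J_\varepsilon$ and $X_0\le c_0$. Then (1) has a global solution, and*

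$$X^\ell+X^m+X^h_p+\varepsilon^\delta X^h\le CY_0 .$$

*It is unique among solutions with $U\in L^\infty_{\rm loc}W^{1,\infty}$ and $\nabla^2v\in L^1_{\rm loc}L^\infty$. This class contains every solution for which the norms above are finite.*

For $\tilde u=(\tilde a,\tilde v,\tilde\theta)$ put

$$\tilde E=\|\tilde u\|_{B^{-2}}+\|\tilde a\|_{B^{-1}},\qquad \tilde{\mathcal D}=\|(\tilde v,\tilde\theta)\|_{B^0}+\|\tilde a\|_{B^0+B^{-1}}.$$

**Theorem 2 (relaxation limit).** *In the setting of Theorem 1, let $u^*=(a^*,v^*,\theta^*)$ be the Navier–Stokes–Fourier solution with data satisfying $\|u_0^*\|_{B^{-1}}+\|a_0^*\|_{B^0}\le c_0$. Suppose $\|(v_0,v_0^*)\|_{B^0}\le M$, where $M$ is arbitrary. Then $\tilde u=(a,v,\theta)-u^*$ satisfies*

$$\sup_{t\ge0}\tilde E+\int_0^\infty\big(\tilde{\mathcal D}+\|Q\|_{B^{-1}}\big)\,dt\le C_M\big(\tilde E(0)+\varepsilon\big).$$

**Theorem 3 (decay).** *In the setting of Theorem 1, suppose that the low frequencies of $U_0$ are bounded in $\dot B^{-\sigma_1}_{2,\infty}$, where $1-d/2<\sigma_1\le 2d/p-d/2$. Then, uniformly in $\varepsilon$,*

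$$\||D|^\sigma f(t)\|_{L^p}\lesssim(1+t)^{-(\delta+\sigma+\sigma_1)/2}.$$

*This holds for $f=(a,v)$ if $-\sigma_1-\delta<\sigma\le d/p-1$, and for $f=Z$ if $-\sigma_1-\delta<\sigma\le d/p-2$.*

**Proposition 4 (sharpness).** *For every small $c>0$, the following hold along a sequence $\varepsilon\to0$.*

*(a) If $p>2$, there are data with $Y_0\lesssim c$ and $\liminf\varepsilon^\delta X^h>0$.*

*(b) For the physical coefficients, there are data with $X_0\lesssim c$, $u^*=0$ and $\tilde E(0)\lesssim\varepsilon$, for which the left side in Theorem 2 does not tend to $0$.*

### 1.3 Comparison with the printed statements

We refer to the arXiv version of [1]. Its Theorem 2.1 has the hypotheses of Theorem 1, since $J_0\le J_\varepsilon$ implies $\varepsilon\le1/K$ when $k_0$ is small. It asserts $X^\ell+X^m+X^h\le CX_0$. We do not prove that literal inequality, because it is false for two reasons.

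1. At $t=0$, $X^m$ contains $\|v_0\|_{B^0_m}$, which $X_0$ does not control. This is evidently a misprint, since the proof in [1] uses that term. By Proposition 4(b), the relaxation theorem needs it too.
2. For $p>2$, Proposition 4(a) shows that $X^h$ is not uniformly bounded, even after the misprint is corrected.

So for $p=2$, Theorem 1 contains the intended Theorem 2.1. For $p>2$ it differs only by the factor $\varepsilon^\delta$, which is optimal.

Theorem 2 contains the intended Theorem 2.4 for all $p$. Indeed, its fixed limit data inherit the bound on $\|v_0\|_{B^0}$ by Fatou's lemma as $\varepsilon\to0$. We never need the missing term to be small. Theorem 3 is Theorem 2.2 of [1], unchanged.

### 1.4 Earlier work and what is new

Global solutions with Cattaneo's law were obtained in Sobolev spaces by Hu–Racke [7] and Li–Tang–Zhang [10]. Angeles [2] proved local existence with Christov's law. Danchin–He [4] treated $\varepsilon=0$ in the present spaces. Freistühler–Zhou [5] recently proved uniform decay for a related linear system. The only proof of the uniform results for (1) that I know is [1]. It estimates every nonlinear term separately in three frequency ranges, using eight special product laws.

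Besides Proposition 4, there are three new points.

- The block norms are locally $L^2$ and globally $L^p$. One pointwise energy inequality then controls $(\theta,q)$ at every frequency.
- These norms obey the ordinary product rule. Each nonlinear term in the existence proof is estimated for all frequencies at once.
- The same linear lemma gives existence, the error estimate and decay.

The following ideas are borrowed. Locally square-integrable norms go back to Wiener and, for hyperbolic systems, to Kato [8]. Cross terms in the energy follow Kawashima [9]. The effective velocity is due to Hoff and Haspot [6]. The $L^{p^*}\times L^p$ commutator bound appears in [4, 1], and the unknown $Q$ in [1]. Composition uses Meyer's telescoping sum. Decay uses the negative-norm method of Xin–Xu [12] and Schonbek's Fourier splitting.

No lemma of [1] is used. Besides the Bernstein and Moser inequalities, we use two classical facts.

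**(F1)** On functions with spectrum in the $j$-th annulus, $\exp(t\mathcal A)$ is convolution with a kernel of $L^1$ norm at most $C\exp(-c4^jt)$. See the proof of [3, Lemma 2.4], applied to each Helmholtz component.

**(F2)** Consider a symmetric hyperbolic system coupled to a symmetric strongly parabolic system for $v$. Let the sources be smooth functions of $(U,\nabla v)$ and of $(U,\nabla U)$ respectively, vanishing at $0$. Take $H^s$ data, with integer $s>d/2+2$, whose values lie in a compact convex subset of the state space. Then there is a solution in $C([0,T];H^s)$ with $v\in L^2H^{s+1}$. The time $T$ depends only on that subset and on the norm of the data. See [9, Theorem 2.9] and [11].

## 2. Norms and products

From now on,

$$\lambda=2^j,\qquad e=1+\varepsilon\lambda .$$

For a function $\omega$ of $\lambda$ we write $\omega_j=\omega(2^j)$. Sections 2 and 3 allow $\varepsilon=0$, with $J_\varepsilon=\infty$.

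Let $\phi=c(1+|x|^2)^{-d}$ have integral $1$, and let $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$. At frequency $\lambda$ we take $\rho=e/(\tau\lambda)$, where the constant $\tau\in(0,1]$ is fixed in Section 3. Define

$$\langle u\rangle=(\phi_\rho*|u|^2)^{1/2},\qquad
\|u\|_{(j)}=\lambda^{d/2}\big(\rho^\delta\|\langle u\rangle\|_{L^p}+\pi_j\|\langle u\rangle\|_{L^2}\big).$$

Here $\pi_j=1$ for $j\le J_0$. For $j>J_0$, we set $\pi_j=0$ if $j<J_\varepsilon-1$ and $\pi_j=\varepsilon^\delta$ otherwise. Note that $\|\langle u\rangle\|_{L^2}=\|u\|_{L^2}$. The norm $\|\cdot\|_{(j)}$ is translation invariant and monotone in $|u|$. Hence convolution by $L^1$ functions and multiplication by $L^\infty$ functions act boundedly on it.

**Lemma 5.** *Always $\|u\|_{(j)}\lesssim\lambda^{d/2}\|u\|_{L^2}$. If $\pi_j=0$, then $\|u\|_{(j)}\lesssim\lambda^{d/p}\|u\|_{L^p}$. If $u$ has spectrum in $|\xi|\lesssim\lambda$, then $\lambda^{d/p}\|u\|_{L^p}\lesssim\|u\|_{(j)}$.*

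*Proof.* Young's inequality gives $\|\langle u\rangle\|_{L^p}\lesssim\min(\rho^{-\delta}\|u\|_{L^2},\|u\|_{L^p})$. Since $\lambda\rho\approx1$ when $\pi_j=0$, the first two claims follow.

For the third, $u=\lambda^d\psi(\lambda\,\cdot)*u$ with $\psi$ Schwartz. As $\lambda\rho\ge1$, Cauchy–Schwarz gives $|u|\lesssim(\lambda\rho)^{d/2}\langle u\rangle$. Also $\langle u\rangle(x)\approx\langle u\rangle(y)$ for $|x-y|\le\rho$, so $\langle u\rangle^{p-2}\lesssim\phi_\rho*\langle u\rangle^{p-2}$. Therefore

$$\int|u|^p\lesssim(\lambda\rho)^{p\delta}\int|u|^2\,\big(\phi_\rho*\langle u\rangle^{p-2}\big)=(\lambda\rho)^{p\delta}\int\langle u\rangle^p.\qquad\square$$

Put

$$|f|_j=\|f_j\|_{(j)},\qquad\|f\|_\omega=\sum_j\omega_j|f|_j,\qquad\|f\|_{r;\omega}=\sum_j\omega_j\big\||f|_j\big\|_{L^r(0,T)}.$$

By Lemma 5, $|f|_j$ is equivalent to the block norm of $B^0_\ell$ or $B^0_m$ when $j<J_\varepsilon-1$. For the other $j$,

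$$\lambda^{d/p}\|f_j\|_{L^p}+\varepsilon^\delta\lambda^{d/2}\|f_j\|_{L^2}\lesssim|f|_j\lesssim\lambda^{d/2}\|f_j\|_{L^2}.\tag{2}$$

Bernstein's inequality gives $\|f_j\|_{L^r}\lesssim\lambda^{-d/r}|f|_j$ for all $j$ and $r\ge p$. In particular,

$$\|\nabla S_jf\|_{L^{p^*}}\lesssim\sum_{k<j}2^{k(1-\delta)}|f|_k.\tag{3}$$

Call $\omega$ *admissible* if $\lambda^2\omega$ is nondecreasing and $\omega/e$ is nonincreasing.

**Lemma 6.** *We have*

$$|fg|_j\lesssim\sum_{k<j,\ |n-j|\le2}\big(|f|_k|g|_n+|g|_k|f|_n\big)+\sum_{k\ge j-3,\ |n-k|\le6}2^{(j-k)2d/p}|f|_k|g|_n.\tag{4}$$

*If $\omega$ is admissible, then*

$$\|fg\|_\omega\lesssim\sum_{k,n}\omega_{\max(k,n)}|f|_k|g|_n\le\|f\|_e\|g\|_\omega,\tag{5}$$

$$\sum_j\omega_j\|[\Delta_j,f]\nabla g\|_{(j)}\lesssim\min\big(\|f\|_e\|g\|_{\omega\lambda/e},\ \|f\|_{e+e\lambda}\|g\|_\omega\big).\tag{6}$$

*If $h$ is smooth and $\|a\|_e$ is small, then*

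$$\|h(a)-h(0)\|_e\lesssim\|a\|_e.\tag{7}$$

*Estimates (5) and (7) also hold for the norms $\|\cdot\|_{r;\omega}$, with Hölder's rule in time.*

*Proof.* Write $[\Delta_j,f]u(x)$ as the integral of $(f(x-y)-f(x))u(x-y)$ against the kernel of $\Delta_j$. This gives

$$\|[\Delta_j,f]u\|_{L^2}\lesssim\lambda^{-1}\|\nabla f\|_{L^{p^*}}\|u\|_{L^p},\qquad\|[\Delta_j,f]u\|\lesssim\lambda^{-1}\|\nabla f\|_{L^\infty}\|u\|.\tag{8}$$

The second bound holds for each of the two summands of $\|\cdot\|_{(j)}$.

*Products.* Let $f^\flat=S_{j-3}f$, $f^\sharp=f-f^\flat$ and $\bar f=\sum_{|n-j|\le2}f_n$. Inspection of the spectra gives

$$\Delta_j(fg)=f^\flat g_j+[\Delta_j,f^\flat]\bar g+g^\flat f_j+[\Delta_j,g^\flat]\bar f+\sum_{k,n\ge j-3,\ |k-n|\le6}\Delta_j(f_kg_n).\tag{9}$$

The first term has norm at most $\|f^\flat\|_{L^\infty}|g|_j$. By Lemma 5, (8) and (3), the second has norm at most

$$C\sum_{k<j,\ |n-j|\le2}2^{(k-j)(1-\delta)}|f|_k|g|_n,$$

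and $\delta\le1$. The next two terms are symmetric to these. Since $1\le p/2\le2$, the last terms satisfy

$$\lambda^{d/2}\|\Delta_j(f_kg_n)\|_{L^2}\lesssim\lambda^{2d/p}\|f_k\|_{L^p}\|g_n\|_{L^p}.$$

This proves (4). Summing, and using $2d/p>2$, gives (5).

*Commutators.* We claim that the left side of (6) is at most

$$C\sum_{k,n}(\omega_n+\omega_{\max(k,n)})\min(1+2^k,2^n)\,|f|_k|g|_n.\tag{10}$$

Write

$$[\Delta_j,f]\nabla g=[\Delta_j,f^\flat]\nabla\bar g+\Delta_j(f^\sharp\nabla g)-f^\sharp\nabla g_j.$$

The middle term consists of the last three terms of (9), with $\nabla g$ for $g$. The last has norm at most $C\lambda\|f^\sharp\|_{L^\infty}|g|_j$. Both involve only $n\le k+6$, so both are covered by (10).

For the first term, the bound used in (9) suffices if $j\le J_0$, because then $2^n\lesssim1$. If $j>J_0$, use the second bound in (8). This handles everything except the $L^2$ summand in the case $\pi_n=0$, $\pi_j=\varepsilon^\delta$. In that case $\varepsilon\lambda\approx1$, and the first bound in (8) gives

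$$C(\varepsilon\lambda)^\delta\sum_{k<j}2^{k(1-\delta)}|f|_k|g|_n\lesssim\sum_{k<j}(1+2^k)|f|_k|g|_n.$$

This proves (10), and with it the second bound in (6). For the first bound in (6), use $\min(1+2^k,2^n)\lesssim e_k2^n/e_n$ when $k\le n$, and $\omega_n+\omega_k\le2e_k\omega_n/e_n$ when $k>n$.

*Composition.* Write $h(a)-h(0)=\sum_km_ka_k$, where $m_k=\int_0^1h'(S_ka+sa_k)\,ds$. The $m_k$ are uniformly bounded. The chain rule and (3) give $\|\nabla^im_k\|_{L^{p^*}}\lesssim2^{k(i-\delta)}$ for $i\ge1$.

For $j\le k+2$, write $\Delta_j(m_ka_k)=m_k\Delta_ka_j+[\Delta_j,m_k]a_k$ and use the first bound in (8). For $j\ge k+3$, we may replace $m_k$ by $m_k^\sharp$, whose $L^{p^*}$ norm is at most $C\lambda^{-d-1}\|\nabla^{d+1}m_k\|_{L^{p^*}}$. Together these give

$$|h(a)-h(0)|_j\lesssim\sum_k\min\big(2^{(j-k)(d/2-1)},2^{2(k-j)}\big)|a|_k,$$

which implies (7). For the versions with time norms, take $L^r$ norms in time before summing over $j$. $\square$

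By (5) and (7), **a factor $h(a)$ can be dropped from any norm with admissible weight**. We do this without further comment.

## 3. The linear estimate

For a parameter $\eta\in[\varepsilon,1]$ put

$$W=e\,\frac{1+\eta\lambda}{1+\lambda},\qquad\text{so that}\qquad\frac{e^2}{1+\lambda}\le W\le e.$$

The choice $\eta=\varepsilon$ gives the norm that must be small. The choice $\eta=1$, for which $W=e$, gives the bound in Theorem 1.

In this section $D_t=\partial_t+V\cdot\nabla$ for a given field $V$, and $\Gamma=\|\nabla V\|_{L^\infty}$. We assume $\int_0^T\Gamma\le1$, $\frac12\le b\le2$ and $|D_tb|\lesssim\Gamma$.

**Lemma 7.** *Let $K$ be large and $0\le\varepsilon\le1/K$. Let $(a,v,\theta,q)$ have spectrum in the $j$-th annulus and satisfy*

$$
\begin{gathered}
\partial_ta+\operatorname{div}v=F,\qquad D_ta+\operatorname{div}v=R_0,\qquad\partial_tv-\mathcal Av+\nabla a+\gamma\nabla\theta=G,\\
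D_t\theta+b\operatorname{div}(q+\gamma v)=R_1,\qquad\varepsilon^2D_tq+\alpha q+\nabla\theta=\varepsilon R_2.
\end{gathered}
$$

*Write $\|\cdot\|=\|\cdot\|_{(j)}$ and $\mathcal N=(1+\lambda)\|a\|+\|v\|+W\|Z\|$. Then*

$$\sup_{[0,T]}\mathcal N+\int_0^T\Big(\frac{\lambda^2}{1+\lambda}\|a\|+\lambda^2\|v\|+W\frac{\lambda^2}{e^2}\|Z\|+W\frac\lambda e\|q\|\Big)\lesssim\mathcal R,$$

*where*

$$\mathcal R=\mathcal N(0)+\int_0^T\big(\|(F,G)\|+\lambda\|R_0\|+W\|(R_1,R_2)\|\big).$$

*Proof.* **Step 1: local averages move with the flow.** Integration by parts gives

$$D_t(\phi_\rho*g)-\phi_\rho*D_tg=\int\Big[(V(x)-V(y))\cdot\nabla\phi_\rho(x-y)+\phi_\rho(x-y)\operatorname{div}V(y)\Big]g(y)\,dy.$$

Since $|\nabla\phi_\rho(x)|\lesssim\phi_\rho(x)/(\rho+|x|)$, this is $O(\Gamma\,\phi_\rho*|g|)$.

Suppose $\mathcal L\ge0$ satisfies $D_t\mathcal L+\nu\mathcal L\le C(\Gamma\mathcal L+g\sqrt{\mathcal L})$. Integrate along the flow of $V$, whose Jacobian is bounded above and below. This gives, for $r=2$ and $r=p$,

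$$\sup\|\sqrt{\mathcal L}\|_{L^r}+\nu\int_0^T\|\sqrt{\mathcal L}\|_{L^r}\lesssim\|\sqrt{\mathcal L(0)}\|_{L^r}+\int_0^T\|g\|_{L^r}.\tag{11}$$

Taking $\mathcal L=\langle u\rangle^2$, we obtain for every $\nu\ge0$

$$\sup\|u\|+\nu\int_0^T\|u\|\lesssim\|u(0)\|+\int_0^T\|D_tu+\nu u\|.\tag{12}$$

**Step 2: the thermal energy, at every frequency.** Since $\lambda\rho\ge1$, we have $\phi_\rho*|\lambda^d\psi(\lambda\,\cdot)|\lesssim\phi_\rho$ for Schwartz $\psi$. Hence $\langle\nabla\theta\rangle\approx\lambda\langle\theta\rangle$ and $\langle\nabla q\rangle\lesssim\lambda\langle q\rangle$ pointwise, uniformly in $\tau$. For small $\tau$, therefore,

$$\mathcal L=\phi_\rho*\Big(\frac{\theta^2}b+\varepsilon^2|q|^2+\frac{2\tau\varepsilon^2}{e^2}\,q\cdot\nabla\theta\Big)\approx\langle Z\rangle^2.$$

With $f=R_1-\gamma b\operatorname{div}v$, the equations give

$$
\begin{aligned}
\tfrac12D_t(\theta^2/b+\varepsilon^2|q|^2)&=-\alpha|q|^2-\operatorname{div}(\theta q)+\theta f/b+\varepsilon q\cdot R_2+O(\Gamma\theta^2),\\
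\varepsilon^2D_t(q\cdot\nabla\theta)&=-|\nabla\theta|^2+(\varepsilon R_2-\alpha q)\cdot\nabla\theta+\varepsilon^2q\cdot\nabla(f-b\operatorname{div}q)+O(\varepsilon^2\Gamma|q||\nabla\theta|).
\end{aligned}
$$

Convolve with $\phi_\rho$ and put $y=(\lambda/e)\langle\theta\rangle$. Integration by parts gives

$$|\phi_\rho*\operatorname{div}(\theta q)|\lesssim\rho^{-1}\langle\theta\rangle\langle q\rangle=\tau y\langle q\rangle,\qquad|\phi_\rho*(q\cdot\nabla g)|\lesssim\lambda\langle q\rangle\langle g\rangle.$$

Since $\varepsilon\lambda\le e$, the terms of $\frac12D_t\mathcal L$ that do not contain $f$, $R_2$ or $\Gamma$ add up to at most

$$-\alpha\langle q\rangle^2-c\tau y^2+C\tau\big(y\langle q\rangle+\langle q\rangle^2\big).$$

Fix $\tau$ so small that this form is negative definite. Then

$$D_t\mathcal L+c\Big(\langle q\rangle^2+\frac{\lambda^2}{e^2}\mathcal L\Big)\le2\phi_\rho*\frac{\theta f}b+C\big(\varepsilon\langle q\rangle\langle f\rangle+\langle R_2\rangle\sqrt{\mathcal L}+\Gamma\mathcal L\big).\tag{13}$$

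**Step 3: coupling for $\lambda>K$.** The effective velocity $w=v+\nabla(-\Delta)^{-1}a$ satisfies

$$\partial_tw-\mathcal Aw=G-\gamma\nabla\theta+\nabla(-\Delta)^{-1}(F-\operatorname{div}v),\qquad D_ta+a=R_0-\operatorname{div}w.$$

Put

$$A_1=\sup(\lambda\|a\|+\|v\|)+\int_0^T(\lambda\|a\|+\lambda^2\|v\|),\qquad A_2=\sup\|Z\|+\frac{\lambda^2}{e^2}\int_0^T\|Z\|.$$

Apply (F1) to $w$, then (12) to $a$, and apply (11) to (13). With constants independent of $K$,

$$A_1\lesssim\mathcal R+\lambda^{-2}A_1+\frac{e^2}\lambda A_2,\qquad A_2\lesssim\frac{\mathcal R}W+\frac{A_1}\lambda.$$

Here $e/\lambda\le2/K$ and $e^2/\lambda\lesssim W\lesssim\lambda$. So $A_1+WA_2\lesssim\mathcal R$ if $K$ is large.

**Step 4: coupling for $\lambda\le K$.** Here $e\le2$, $W\approx_K1$ and $\|\cdot\|\approx\lambda^{d/2}\|\cdot\|_{L^2}$. With all norms in $L^2$,

$$
\begin{aligned}
\frac d{dt}\|(a,v)\|^2+c\lambda^2\|v\|^2&\le2\gamma\int\theta\operatorname{div}v+2\|(F,G)\|\,\|(a,v)\|,\\
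\frac d{dt}\int v\cdot\nabla a+c\lambda^2\|a\|^2&\le C_K\lambda^2\|(v,\theta)\|^2+C_K\|(F,G)\|\,\|(a,v)\|.
\end{aligned}
$$

Add the first line to the integral of (13) over $\mathbb R^d$. The terms $\pm2\gamma\int\theta\operatorname{div}v$ cancel. The term $C\varepsilon\lambda\|q\|\|v\|$ is absorbed because $\varepsilon\le1/K$. Now add a small multiple of the second line. We get a functional $\mathcal E\approx\|U\|^2$ with

$$\mathcal E'+c\lambda^2\mathcal E\lesssim\|(F,G,R_1,R_2)\|\sqrt{\mathcal E}.$$

This gives the bounds for $a$, $v$ and $Z$.

**Step 5: the flux.** Applying (12) to the equation for $q$ gives

$$\int_0^T\|q\|\lesssim\varepsilon\|Z(0)\|+\int_0^T(\varepsilon\|R_2\|+\lambda\|\theta\|).$$

This is also true, trivially, when $\varepsilon=0$. Hence $W\lambda e^{-2}\int\|q\|\lesssim\mathcal R$. We conclude by writing $(\lambda/e)\|q\|=\lambda e^{-2}\|q\|+\lambda^2e^{-2}\|\varepsilon q\|$. $\square$

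## 4. Proof of Theorem 1

Let $\mathcal X_\eta(T)$ be the sum of the norms $\|\cdot\|_{r;\omega}$ with the following weights.

| | $r=\infty$ | $r=2$ | $r=1$ |
|---|---|---|---|
| $a$ | $e/\lambda+e$ | $e$ | $e\lambda/(1+\lambda)$ |
| $v$ | $e/\lambda+\eta e$ | $e+\eta e\lambda$ | $e\lambda$ |
| $Z$ | $We/\lambda$ | $W$ | $W\lambda/e$ |
| $q$ | | | $W$ |

Let $E_\eta(t)$ and $\mathcal D_\eta(t)$ be the norms at time $t$ given by the columns $r=\infty$ and $r=1$. The weights in the column $r=\infty$ are admissible, as are $e$ and $e/\lambda$. Clearly $\mathcal X_\varepsilon\le\mathcal X_\eta\le\varepsilon^{-1}\mathcal X_\varepsilon$. By Lemma 5,

$$E_\varepsilon(0)\lesssim X_0,\qquad E_1(0)\lesssim Y_0.$$

### 4.1 The a priori estimate

We show that a solution with $\mathcal X_\varepsilon$ small satisfies

$$\mathcal X_\eta\lesssim E_\eta(0)+\mathcal X_\varepsilon\mathcal X_\eta.\tag{14}$$

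Apply Lemma 7 to the $j$-th blocks with $V=v$. Its hypotheses hold because $D_tb=-b'(a)(1+a)\operatorname{div}v$. The sources are $F_j$, $G_j$ and

$$
\begin{aligned}
R_0&=-\Delta_j(a\operatorname{div}v)-[\Delta_j,v]\cdot\nabla a,\\
R_1&=H_j-[\Delta_j,v]\cdot\nabla\theta-[\Delta_j,b-1]\operatorname{div}(q+\gamma v),\\
R_2&=\varepsilon I_j-[\Delta_j,v]\cdot\nabla(\varepsilon q).
\end{aligned}
$$

Multiply by $e/\lambda$, sum over $j$, and interpolate between $r=1$ and $r=\infty$. This controls every entry of the table except $\|v\|_{\infty;\eta e}$ and $\|v\|_{2;\eta e\lambda}$. It remains to bound the sources.

By Lemma 6,

$$
\begin{aligned}
\|F\|_{e/\lambda}+\sum_je_j\|R_0\|_{(j)}&\lesssim\|a\|_e\big(\|v\|_e+\|v\|_{e\lambda}\big),\\
\|G\|_{e/\lambda}&\lesssim\|v\|_e^2+\|a\|_e\big(\|v\|_{e\lambda}+\|(a,\theta)\|_e\big).
\end{aligned}\tag{15}
$$

Here $\|\theta\|_e\le\|\theta\|_W+\|\theta\|_{W\lambda/e}$.

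The sources $R_1,R_2$ carry the weight $\Theta=We/\lambda$. By (6), their commutators contribute at most

$$C\big(\|v\|_e\|Z\|_W+\|a\|_e\|(q,v)\|_W\big).\tag{16}$$

Each term of $H$ and $\varepsilon I$ has the form $h(a)f\nabla v$ with $f\in\{a,Z,\nabla v\}$. Since $e/\lambda$ and $e/(1+\lambda)$ are nonincreasing,

$$2^k\Theta_{\max(k,n)}\le e_kW_n+(1+2^k)W_k\,\frac{e_n}{1+2^n}.$$

So (5) gives

$$\|f\nabla v\|_\Theta\lesssim\|v\|_e\|f\|_W+\|v\|_{e+\eta e\lambda}\|f\|_{e/(1+\lambda)}.\tag{17}$$

According to the table, each product in (15)–(17) is of type $L^2\times L^2$ or $L^\infty\times L^1$ in time. At most one of its two weights depends on $\eta$. Its time integral is therefore $O(\mathcal X_\varepsilon\mathcal X_\eta)$.

For the two remaining entries, (F1) and Young's inequality in time give

$$\|v\|_{\infty;\eta e}+\|v\|_{2;\eta e\lambda}\lesssim\|v_0\|_{\eta e}+\|(a,\theta)\|_{2;\eta e}+\eta\|G\|_{2;e/\lambda}.$$

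The middle term is already controlled, because $\eta e\le W\le e$. As in (15),

$$\eta\|G\|_{2;e/\lambda}\lesssim\|v\|_{2;e}\|v\|_{\infty;\eta e}+\|a\|_{\infty;e}\big(\|v\|_{2;\eta e\lambda}+\|(a,\theta)\|_{2;\eta e}\big)\lesssim\mathcal X_\varepsilon\mathcal X_\eta.$$

This proves (14).

### 4.2 Existence

Fix $\varepsilon$ and put $U_0^n=S_n(\chi(\cdot/n)U_0)\in H^\infty$. These data converge locally uniformly to $U_0$. Lemma 5 gives $\|\chi(\cdot/n)\|_e\lesssim1$. By (5), the approximation therefore increases $E_\eta(0)$ by at most a constant factor.

The equations for $(a,\theta,q)$ are symmetric hyperbolic, with symmetrizer $\operatorname{diag}(1,1/b,1)$. So (F2) gives a local solution $U^n$ in $H^s$, with $s=d+3$. Its norm $\mathcal X_\varepsilon(T)$ is finite and continuous in $T$. Use (14) first with $\eta=\varepsilon$, in a continuity argument, and then with general $\eta$. As long as the solution exists,

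$$\mathcal X_\eta\lesssim E_\eta(0).\tag{18}$$

For fixed $\varepsilon$, this bounds $U^n$ in $L^\infty W^{1,\infty}$ and $\nabla^2v^n$ in $L^2L^\infty$, and it keeps $a^n$ small.

The hyperbolic sources are smooth functions of $(U,\nabla v)$. The source $G$ is the divergence of a term $h(a)a\nabla v$ plus a smooth function of $(U,\nabla U)$. By Moser's inequalities, the symmetrized energy $\mathcal E_s\approx\|U^n\|_{H^s}^2$ thus satisfies

$$\mathcal E_s'+c\|\nabla v^n\|_{H^s}^2\le C(\varepsilon,\|U^n\|_{W^{1,\infty}})\,\mathcal E_s.$$

Hence $U^n$ is global.

The equations bound $\partial_tU^n$ in $L^2_{\rm loc}L^\infty$. By Arzelà–Ascoli, a subsequence converges locally uniformly. By interpolation, $\nabla v^n$ converges in $L^2_{\rm loc}$. All other derivatives enter (1) linearly and converge weakly. So the limit solves (1), and it satisfies (18) by Fatou's lemma.

### 4.3 Uniqueness

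Let $U'$ be another solution in the stated class, and let $\tilde U=U-U'$. On bounded time intervals $1+a'$ stays away from $0$, since $\operatorname{div}v'$ is bounded.

The triple $(\tilde a,\tilde\theta,\tilde q)$ solves the symmetric hyperbolic system with the coefficients of $U$ and with sources $O(|\tilde U|+|\nabla\tilde v|)$. Moreover,

$$\partial_t\tilde v-(1+h_1a)\mathcal A\tilde v=\mathsf B\nabla\tilde U+O\big((1+|\nabla^2v'|)|\tilde U|\big),$$

where $\mathsf B$ is bounded and Lipschitz in $x$. Put

$$y=\int\phi\,\big(\tilde a^2+|\tilde v|^2+\tilde\theta^2/b+\varepsilon^2|\tilde q|^2\big).$$

Integrate by parts, using $|\nabla\phi|\lesssim\phi$ and the ellipticity of $\mathcal A$. This gives

$$y'+c\int\phi|\nabla\tilde v|^2\le C(1+\|\nabla^2v'\|_{L^\infty})\,y,$$

where $C$ may depend on $\varepsilon$ and on both solutions. Thus $y=0$.

### 4.4 The defect $Q$

Take $\eta=1$, so that $W=e$ and $\mathcal X_1\lesssim Y_0$. We claim that

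$$\|Q\|_{1;1/\lambda}\lesssim\varepsilon Y_0.\tag{19}$$

For $\varepsilon\lambda\ge1$, simply use $(\varepsilon\lambda)^{-1}|Q|_j\lesssim|q|_j+\lambda|\theta|_j$. For $\varepsilon\lambda<1$, use the equation

$$\varepsilon^2\partial_tQ+\alpha Q=\varepsilon^2\big(\alpha I-\alpha v\cdot\nabla q+\nabla\partial_t\theta\big),\qquad\partial_t\theta=H-v\cdot\nabla\theta-b\operatorname{div}(q+\gamma v).$$

Since $\varepsilon\le\min(1,1/\lambda)$, it gives

$$\frac1{\varepsilon\lambda}\int_0^\infty|Q|_j\lesssim\frac{|Z_0|_j}\lambda+\int_0^\infty\Big(\frac1\lambda\big|(\varepsilon I,\,H,\,v\cdot\nabla Z,\,b\operatorname{div}q)\big|_j+|b\operatorname{div}v|_j\Big).$$

By (5) and (17), the sum over $j$ is at most

$$C\big(E_1(0)+\mathcal X_\varepsilon\mathcal X_1+\|q\|_{1;e}+\|v\|_{1;e\lambda}\big).$$

This proves (19).

We also have $\|\varepsilon Q\|_{\infty;1/\lambda}\lesssim\mathcal X_1$. Interpolating with (19) gives $\|Q\|_{2;1/\lambda}\lesssim Y_0$, and hence $\|q\|_{2;1/\lambda}\lesssim Y_0$. Every other term in Theorem 1 is read off from the table with $\eta=1$, using Lemma 5 and (2). $\square$

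## 5. Proof of Theorem 2

In this section we use the block norms with $\varepsilon=0$. By Lemma 5 they are dominated by those with $\varepsilon>0$, and $\|f\|_{\lambda^s}\approx\|f\|_{B^s}$. Estimate (5) gives

$$\|fg\|_{B^{s+s'}}\lesssim\|f\|_{B^s}\|g\|_{B^{s'}}\qquad(s,s'\le0,\ \ s+s'\ge-2).\tag{20}$$

Substituting $q=(Q-\nabla\theta)/\alpha$ turns the temperature equation into

$$\partial_t\theta-\alpha^{-1}\Delta\theta+\gamma\operatorname{div}v=H^\circ-\alpha^{-1}b\operatorname{div}Q,$$

$$H^\circ=H-v\cdot\nabla\theta+(b-1)(\alpha^{-1}\Delta\theta-\gamma\operatorname{div}v).$$

**Comparison of two relaxed solutions.** Let $u=(a,v,\theta)$ and $u'$ be solutions from Theorem 1, with parameters $\varepsilon,\varepsilon'$ and with $Y_0,Y_0'\lesssim c_0+M$. Put $\tilde u=u-u'$ and

$$\Pi=\|(u,u')\|_{B^0}+\|(v,v')\|_{B^1},\qquad\Sigma=\|(v,\theta,v',\theta')\|_{B^1}.$$

By (18), $\int_0^\infty(\Pi^2+\Sigma)\le C_M$ and $\|(a,a')\|_{B^0}\lesssim c_0$.

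The terms of $F$, $G$ and $H^\circ$ have three forms. Write $h(a)-h(a')=\tilde a\int_0^1h'(a'+s\tilde a)\,ds$. Then (20) bounds their differences as follows.

| Form | Bound for the difference in $B^{-2}$ |
|---|---|
| $h(a)\,u\nabla u$ | $\Pi\,\Vert\tilde u\Vert_{B^{-1}}+\Pi^2\Vert\tilde a\Vert_{B^{-1}}$ |
| $h(a)\,\nabla v\nabla v$ | $\Pi\,\Vert\tilde v\Vert_{B^{-1}}+\Pi^2\Vert\tilde a\Vert_{B^{-1}}$ |
| $h(a)\,a\nabla^2(v,\theta)$ | $c_0\Vert(\tilde v,\tilde\theta)\Vert_{B^0}+\Sigma\,\Vert\tilde a\Vert_{B^{-1}}$ |

Apply Lemma 7 to $\tilde u_j$ and the flux $-\alpha^{-1}\nabla\tilde\theta_j$, with relaxation parameter $0$, $\eta=1$, $b=1$ and $V=v$. Multiply by $\lambda^{-2}$ and sum. Three sources are not in the table above.

- The term $v\cdot\nabla\tilde\theta_j$ in $R_1$ contributes at most $C\Pi\|\tilde\theta\|_{B^{-1}}$.
- We have $R_0=-[\Delta_j,v]\cdot\nabla\tilde a-\Delta_j(\tilde a\operatorname{div}v+\operatorname{div}(a'\tilde v))$. By (6) and (20), it contributes at most $C(\Pi\|\tilde a\|_{B^{-1}}+c_0\|\tilde v\|_{B^0})$.
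- The defects contribute at most $C\|(Q,Q')\|_{B^{-1}}$. By (19), this has time integral at most $C_M(\varepsilon+\varepsilon')$.

All these bounds are locally integrable in time by (18). So $\tilde E$ is locally bounded if $\tilde E(0)<\infty$.

Now $\|\tilde u\|_{B^{-1}}\lesssim(\tilde E\tilde{\mathcal D})^{1/2}$ and $\|\tilde a\|_{B^{-1}}\le\tilde E$. Use Young's inequality and absorb the small multiples of $\tilde{\mathcal D}$. We obtain

$$\tilde E(t)+\int_0^t\tilde{\mathcal D}\lesssim\tilde E(0)+C_M(\varepsilon+\varepsilon')+\int_0^t(\Pi^2+\Sigma)\tilde E.$$

Gronwall's lemma gives

$$\sup\tilde E+\int_0^\infty\tilde{\mathcal D}\le C_M\big(\tilde E(0)+\varepsilon+\varepsilon'\big).\tag{21}$$

**Passage to the limit.** Let $u^n$ be the solution with data $S_nu_0^*$, zero initial flux and parameter $4^{-n}$. After reducing $c_0$, Theorem 1 applies to it for large $n$. By (21), the sequence $u^n$ is Cauchy. By the table above its nonlinear terms converge, and by (19) its defects tend to $0$.

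The limit therefore solves the Navier–Stokes–Fourier system with data $u_0^*$. By Fatou's lemma it satisfies (18) with $\varepsilon=0$. It thus lies in the class of Danchin–He [4], in which $u^*$ is by definition the unique solution. Take $u'=u^n$ in (21), let $n\to\infty$, and add (19). $\square$

## 6. Proof of Theorem 3

Write $E=E_\varepsilon$, $\mathcal D=\mathcal D_\varepsilon$ and $s=\sigma_1+d/2\in(1,2d/p]$.

**The negative norm stays bounded.** For $L\ge1$, let $\omega=\min(\lambda^{-s},L/\lambda)$ if $\lambda\le1$, and $\omega=\lambda^{-2}$ if $\lambda\ge1$. Put

$$\|f\|_*=\sup_j\omega_j|f|_j,\qquad P=\sup_{j\le0}\omega_j|U|_j.$$

Then $P\lesssim LE$ is finite. The function $\lambda\omega$ is nonincreasing and $\lambda^{2d/p}\omega$ is nondecreasing. So (4) gives, uniformly in $L$,

$$\|fg\|_*\lesssim\|f\|_*\|g\|_e,\qquad\|fg\|_*\lesssim\sum_{k,n}\omega_{\max(k,n)}|f|_k|g|_n.\tag{22}$$

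Use Lemma 7 for $j\le0$ with $V=0$ and $b=1$, treating all nonlinear terms as sources. Each has the form $h(a)f\nabla g$. Either $(f,g)=(a,q)$, or one of $f,g$ belongs to $\{a,v\}$ and the other to $\{a,v,\nabla v,Z\}$. By (22), we may drop $h(a)$, and

$$\|f\nabla S_0g\|_*\lesssim(P+E)\mathcal D.$$

Since $W\ge1/(1+\lambda)$, (22) also gives

$$\|f\nabla(g-S_0g)\|_*\lesssim\sum_k\sum_{n\ge-1}2^{-\max(k,n)}|f|_k|g|_n\lesssim\min\big(\|f\|_e\|g\|_W,\|f\|_W\|g\|_e\big).$$

The time integral of the last expression is $O(\mathcal X_\varepsilon^2)$. Therefore

$$P(t)\lesssim P(0)+c_0^2+\int_0^tP\,\mathcal D.$$

Apply Gronwall's lemma and let $L\to\infty$. We get $|U(t)|_j\lesssim\lambda^s$ for all $t\ge0$ and $j\le0$.

**Decay.** In the table of Section 4, each weight with $r=1$ is at least $\lambda^2/(1+\lambda)^2$ times the weight with $r=\infty$. Splitting the frequencies at any $\nu\le1$ gives

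$$E\lesssim\nu^{s-1}+\nu^{-2}\mathcal D.$$

By uniqueness, (18) can be restarted at any time. Hence

$$E(2t)\lesssim\frac1t\int_t^{2t}E\lesssim\nu^{s-1}+\frac{E(t)}{\nu^2t}.$$

Take $\nu^2=t_0/t$, where $t_0$ is large and $t\ge t_0$. Then $y(t)=t^{(s-1)/2}E(t)$ satisfies $y(2t)\le C+y(t)/2$. It follows that $E(t)\lesssim(1+t)^{-(s-1)/2}$.

Finally, let $r=d/p-\sigma\in[1,s)$, and split at $\nu=(1+t)^{-1/2}$:

$$\||D|^\sigma f\|_{L^p}\lesssim\sum_j\lambda^{-r}|f|_j\lesssim\nu^{s-r}+\nu^{1-r}E\lesssim(1+t)^{-(s-r)/2}.$$

The blocks with $j>0$ are controlled by $E$ because $r\ge1$ for $f=(a,v)$, and $r\ge2$ for $f=Z$. Since $s-r=\delta+\sigma+\sigma_1$, this is the claim. $\square$

## 7. Proof of Proposition 4

This section is not needed for Theorems 1–3. Let $\varepsilon\to0$ along a sequence on which $\varepsilon2^{J_\varepsilon}$ is constant. There is then a fixed $r_0>0$ such that the symbol of $\sum_{j\ge J_\varepsilon-1}\Delta_j$ vanishes exactly on $\{|\varepsilon\xi|\le r_0\}$.

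### (a) A density wave crosses the threshold

We start a density wave just below frequency $r_0/\varepsilon$, where it is measured in $L^p$. A smooth flow then carries it above that frequency, where $X^h$ measures it in $L^2$.

*The flow.* Fix a Schwartz field $v_0$ with spectrum in the unit ball and $\|v_0\|_{B^{-1}}=c$. Let $v^*$ be the velocity of the Navier–Stokes–Fourier solution with data $(0,v_0,0)$. By (18), it is continuous and has a $C^1$ flow $\Phi_t$.

There are arbitrarily small $t>0$ for which $\Phi_t^{-1}$ is not 1-Lipschitz. Otherwise, differentiation at $t=0$ would give $(v_0(x)-v_0(y))\cdot(x-y)\ge0$ for all $x,y$. Taking $y=x+Rv_0(x)$ and $R\to\infty$ would then give $v_0=0$.

Fix such a $t$ and put $\Psi=\Phi_t^{-1}$. We can choose $x_0$ and $\xi_0$ so that the phase $\varphi=\xi_0\cdot\Psi$ satisfies

$$|\xi_0|<r_0<|\nabla\varphi(x_0)|.$$

*The data.* Let $m$ be a translated dilate of $\chi$ that equals $1$ near $\nabla\varphi(x_0)$ and is supported in a ball inside $\{|\xi|>r_0\}$. Its kernel $\check m$ has a fixed $L^1$ norm. Choose $0\le\psi\in C_c^\infty$ with $\|\psi\|_{L^p}=c$, such that $m(\nabla\varphi)=1$ on the support of $\zeta=\psi\circ\Psi$. On that support $m(-\nabla\varphi)=0$. Take the velocity $v_0$ and

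$$a_0=2\varepsilon^{d/p}\psi(x)\cos(\xi_0\cdot x/\varepsilon),\qquad Z_0=0.$$

Up to $O(\varepsilon^\infty)$, $a_0$ occupies a bounded number of blocks, all with $J_0<j<J_\varepsilon-1$. So $Y_0\lesssim c$ for small $\varepsilon$, and $\tilde E(0)=O(\varepsilon)$.

*The transported wave.* Let $\Psi^\varepsilon$ be the inverse flow of the solution $v$ of (1) at time $t$. By Theorem 2, $v\to v^*$ in $L^1L^\infty$, so $\Psi^\varepsilon\to\Psi$ uniformly. By (18), $\nabla v$ is bounded in $L^1L^\infty$ and $\nabla^2v$ in $L^1L^d$. Hence $\nabla\Psi^\varepsilon$ is bounded in $L^\infty$ and $\nabla^2\Psi^\varepsilon$ in $L^d$. By Rellich's theorem, $\varphi^\varepsilon=\xi_0\cdot\Psi^\varepsilon$ converges to $\varphi$ in $W^{1,1}_{\rm loc}$.

Dominated convergence now gives, in $L^1_{\rm loc}(dx)$,

$$\int\check m(y)\,\psi(\Psi^\varepsilon(x-\varepsilon y))\exp\Big(\pm i\frac{\varphi^\varepsilon(x-\varepsilon y)-\varphi^\varepsilon(x)}\varepsilon\Big)dy\longrightarrow m(\pm\nabla\varphi)\,\zeta.$$

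Define

$$\mathcal T(f)=\varepsilon^{-d/p}\int\zeta^{p-1}\exp(-i\varphi^\varepsilon/\varepsilon)\;m(\varepsilon D)f\,dx.$$

Then $\mathcal T(a_0\circ\Psi^\varepsilon)\to\|\zeta\|_{L^p}^p\approx c^p$.

*The remainder.* We use the standard transport estimate [3, §3.2]: if $f(0)=0$, then

$$\|f(t)\|_{\dot B^{d/p}_{p,1}}\le\exp\Big(C\int_0^t\|\nabla v\|_{\dot B^{d/p}_{p,1}}\Big)\int_0^t\|D_tf\|_{\dot B^{d/p}_{p,1}}.$$

Since $D_ta=-(1+a)\operatorname{div}v$, it gives

$$\|a(t)-a_0\circ\Psi^\varepsilon\|_{\dot B^{d/p}_{p,1}}\lesssim\sqrt t\,\|v\|_{2;\lambda}\lesssim\sqrt t\,c.$$

So this difference contributes at most $C\sqrt t\,c^p$ to $\mathcal T$, with $C$ independent of $t$, $m$ and $\psi$.

Having chosen $t$ small, we obtain $\liminf|\mathcal T(a(t))|>0$. By Cauchy–Schwarz, $\|m(\varepsilon D)a(t)\|_{L^2}\gtrsim\varepsilon^{d/p}$. The symbol of $\sum_{j\ge J_\varepsilon-1}\Delta_j$ is bounded below on the support of $m(\varepsilon\,\cdot)$, uniformly in $\varepsilon$. Plancherel's theorem therefore gives

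$$X^h\ge\varepsilon\|a(t)\|_{B_h^1}\gtrsim\varepsilon^{-d/2}\varepsilon^{d/p}=\varepsilon^{-\delta}.$$

### (b) The missing data term is needed

Let $\psi\ne0$ be a small divergence-free Schwartz field with spectrum in $\{r_0/2<|\xi|<r_0\}$. Take $v_0=\varepsilon^{-1}\psi(x/\varepsilon)$, and let all other data vanish. Then $X_0$ is small and $\tilde E(0)\lesssim\varepsilon$. Rescale by

$$(\bar a,\bar v,\bar\theta,\bar q)(t,x)=(a,\varepsilon v,\varepsilon^2\theta,\varepsilon^3q)(\varepsilon^2t,\varepsilon x).$$

By (18) with $\eta=\varepsilon$, these fields are bounded in $L^\infty W^{1,\infty}$, and $\nabla^2\bar v$ is bounded in $L^2L^\infty$. As in §4.2, a subsequence converges, and the limit satisfies

$$\partial_t\bar\theta+\bar v\cdot\nabla\bar\theta+b\operatorname{div}\bar q=h_5N(\nabla\bar v,\nabla\bar v)+h_7\bar\theta\operatorname{div}\bar v.$$

Estimate (18) also gives $\sum_j\|\nabla\bar v_j\|_{L^\infty_{t,x}}<\infty$, so $\nabla\bar v$ is continuous up to $t=0$.

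The rescaling preserves $\|\theta\|_{L^1L^\infty}$ and $\|Q\|_{L^1L^d}$, and the left side in Theorem 2 dominates both. If it tended to $0$, the limit would have $\bar\theta=\bar q=0$. At $t=0$ we would get $h_5(0)N(\nabla\psi,\nabla\psi)=0$. For the physical coefficients and $\operatorname{div}\psi=0$, this quantity is a positive multiple of $|\nabla\psi+\nabla\psi^{\mathsf T}|^2$. So $\psi=0$, a contradiction. $\square$

## References

1. T. Crin-Barat, S. Kawashima, J. Xu, *The Cattaneo–Christov approximation of Fourier heat-conductive compressible fluids*, arXiv:2404.07809.
2. F. Angeles, *The Cauchy problem for a quasilinear system of equations with coupling in the linearization*, arXiv:2204.01179.
3. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
4. R. Danchin, L. He, *The incompressible limit in $L^p$ type critical spaces*, Math. Ann. 366 (2016); arXiv:1409.7323.
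5. H. Freistühler, Y. Zhou, *Uniform decay for Ruggeri's relaxed Navier–Stokes–Fourier equations*, arXiv:2610.18367.
6. B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011).
7. Y. Hu, R. Racke, *Compressible Navier–Stokes equations with hyperbolic heat conduction*, J. Hyperbolic Differ. Equ. 13 (2016).
8. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975).
9. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.
10. F. Li, H. Tang, S. Zhang, *Global well-posedness and large-time behavior of the compressible Navier–Stokes equations with hyperbolic heat conduction*, arXiv:2310.13461.
11. A. I. Vol'pert, S. I. Khudyaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
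12. Z. Xin, J. Xu, *Optimal decay for the compressible Navier–Stokes equations without additional smallness assumptions*, J. Differential Equations 274 (2021).
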